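\documentclass{amsart}
\usepackage{amsthm,amssymb}

\title[Fixed points of components in all types]{Fixed points of components of equivalued affine Springer fibers in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\iw}{\mathfrak{i}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

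\begin{document}

\begin{abstract}
We show that the torus fixed points on a component of the affine Springer fiber of $t^ds$, with $s$ regular semisimple, form a translate of a Bruhat interval. For $d\geq 2$ we prove this in all types and for all $s$. For $d=1$ we prove it for all $s$ in the classical types and $G_2$, and for $s$ in a dense open set in the other types. This extends a theorem of Boixeda Alvarez for $d=1$ in type A.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simply connected almost simple group over $\C$, with maximal torus $T$, roots $R\supset R^+$ and simple roots $\alpha_i$. Put $\K=\C((t))$ and $\Oc=\C[[t]]$. A point $p$ of the affine flag variety $\Fl$ is an Iwahori subalgebra $\iw_p\subset\fg(\K)$, and $\iw_p^+$ is its pronilpotent radical. We write $W$ for the affine Weyl group, $W_f$ for the finite one and $w_0$ for the longest element of $W_f$. An affine root $a=\alpha+k\delta$ has root vector $e_a=t^ke_\alpha$, and we view it as the function $\alpha(z)+k$ on the apartment $X_*(T)\otimes\mathbb{R}$. Using the fundamental alcove $A_0$ we identify elements of $W$, open alcoves and $T$-fixed points of $\Fl$, so that $e_a\in\iw_y$ exactly when $a>0$ on $y$.

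Fix a regular element $s\in\ft$ and an integer $d\geq1$. We study the affine Springer fiber
$$\Fl_\gamma=\{p\in\Fl\mid\gamma\in\iw_p\},\qquad\gamma=t^ds.$$
It is stable under $T(\Oc)$, under translation by coweights, and under $\widetilde T=T\times\mathbb{G}_m$, where $\mathbb{G}_m$ rescales $t$. Up to translation its components are the varieties
$$Y_w=\overline{G(\Oc)w\cap\Fl_\gamma},\qquad w\in F_d,$$
where $F_d$ is the set of alcoves on which $d-1<\alpha_i<d$ for all $i$.

Our aim is the equality $Y_w^T=\{y\leq w_0w\}$. We prove it for all $G$ and $s$ when $d\geq2$. When $d=1$ we prove it for all $s$ in types $A$, $B$, $C$, $D$, $G_2$, and for $s$ in a dense open subset of $\ft$ in types $E_6$, $E_7$, $E_8$, $F_4$. We do not know whether it can fail for $d=1$ and special $s$ in these four types. Semisimple groups are covered by taking products.

For $d=1$ in type A the equality is the main theorem of Boixeda Alvarez \cite{BA}, who proves it by finding a nonzero monomial in an explicit determinant. Le, Le Hung, Levin and Morra \cite{LLHLM} use his theorem in their work on the weight part of Serre's conjecture. Lee \cite[Appendix A]{Lee} extended it to components of deformed affine Springer fibers for $GSp_4$. We know of no earlier result for other groups. The geometry of $\Fl_\gamma$ was studied by Kazhdan and Lusztig \cite{KL}, by Goresky, Kottwitz and MacPherson \cite{GKM}, and by Lusztig \cite{L}.

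Our method is different from that of \cite{BA}. A component that misses a fixed point has unexpected conormal vectors, and we rule these out using the fact that the conormal spaces are isotropic. This is motivated by the realization of $\Fl_\gamma$ as a Lagrangian, due to Bezrukavnikov, Boixeda Alvarez, McBreen and Yun \cite{BBMY1,BBMY2}, although we do not use their results. The bilinear identities that we obtain are in the spirit of the Hirota equations of Kac and Wakimoto \cite{KW}.

\subsection{Organization of the paper}
Section 2 describes the components and their conormal spaces. Section 3 gives a criterion for a component to contain all the expected fixed points, and states the theorem. Appendix A contains three lemmas on roots. Appendix B verifies the criterion.

\section{Components of equivalued affine Springer fibers}

For a positive system $\Phi\subset R$, let $N_\Phi$ be the corresponding maximal unipotent subgroup. The sets
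$$C_\Phi(x)=N_\Phi(\K)x\cap\Fl_\gamma,\qquad x\in W,$$
partition $\Fl_\gamma$. Each is an affine space of dimension $d\,\sharp R^+$ \cite[\S5]{KL}. Indeed, the condition $\Ad(n)^{-1}\gamma\in\iw_x$ can be solved one root at a time in order of height. At the root $\alpha$ one divides by $t^d\alpha(s)$ and gets $d$ free parameters. This also shows that, as $s$ varies, the cells $C_\Phi(x)$ form a trivial family of affine spaces over $\ft^{reg}$, defined over $\Q$.

Let $w\in F_d$, and let $x_\Phi$ be the alcove of $W_fw$ on which the roots of $\Phi$ are negative. The next proposition adapts \cite[\S2]{BA} to all $d$.

\begin{prop}\label{components}
The variety $Y_w$ is irreducible, and $C_\Phi(x_\Phi)$ is a dense open subset of it for every $\Phi$. We have $C_\Phi(x_\Phi)\subset N_\Phi(\Oc)x_\Phi$ and
\begin{equation}\label{integral}
\fn_\Phi(\K)\cap\iw_p\subset t\fg(\Oc)\qquad\text{for }p\in C_\Phi(x_\Phi).
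\end{equation}
Every component of $\Fl_\gamma$ is a coweight translate of some $Y_w$.
\end{prop}

\begin{proof}
We have $\fn_\Phi(\K)\cap\iw_{x_\Phi}\subset t^d\fn_\Phi(\Oc)$, and $n\mapsto\Ad(n)^{-1}s$ is an isomorphism $N_\Phi\to s+\fn_\Phi$. Hence $nx_\Phi\in\Fl_\gamma$ forces $n\in N_\Phi(\Oc)$. This gives both inclusions.

The sets $N_\Phi(\Oc)x_\Phi$ form an open cover of $G(\Oc)w$, since they are the preimages of the $W_f$-translates of the big cell in the flag variety of $G$. So the irreducible sets $C_\Phi(x_\Phi)$ form an open cover of $G(\Oc)w\cap\Fl_\gamma$. If $\alpha$ is simple in $\Phi$, then $t^de_\alpha\in\iw_{x_\Phi}$. Thus $\exp(e_\alpha)x_\Phi$ lies in $\Fl_\gamma$, and it belongs to the open sets of both $\Phi$ and $s_\alpha\Phi$. Irreducibility follows. The last statement holds because every alcove is a coweight translate of an alcove in $w_0F_d$.
\end{proof}

Extend the Killing form $(\ ,\ )$ $\K$-linearly, and let $\langle\eta,\chi\rangle$ be the constant term of $(\eta,\chi)$. For this pairing $\iw_p^\perp=\iw_p^+$. We write $\chi=\chi_\ft+\sum_\beta\chi_\beta$ for the root decomposition. The \emph{support} of $\chi$ is the set of roots $\beta$ with $\chi_\beta\neq0$. The operator $\ad_\gamma$ is invertible on $\bigoplus_\beta\fg_\beta(\K)$.

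At $p\in C_\Phi(x_\Phi)$ the tangent space of $Y_w$ is $\Tc_p/\iw_p$ and the conormal space is $\Nc_p$, where
$$\Tc_p=\iw_p+\ad_\gamma^{-1}\big(\fn_\Phi(\K)\cap\iw_p\big),\qquad\Nc_p=\Tc_p^\perp.$$
Both are $\Oc$-lattices. Since $T(\Oc)$ preserves the cell, $\ft(\Oc)\subset\Tc_p$. Therefore
\begin{equation}\label{cartan}
\chi_\ft\in t\,\ft(\Oc)\qquad\text{for all }\chi\in\Nc_p.
\end{equation}

\begin{lem}\label{isotropy}
If $\chi\in\Nc_p$ and $\chi_\ft=0$, then $\chi\in[\gamma,\Tc_p]$. Consequently $\langle\ad_\gamma^{-1}\chi,\chi'\rangle=0$ for every $\chi'\in\Nc_p$ with $\chi'_\ft=0$.
\end{lem}

\begin{proof}
The element $\ad_\gamma^{-1}\chi$ is orthogonal to $\fn_\Phi(\K)\cap\iw_p$. So it equals $\xi+\nu+\iota$ with $\xi\in\ft(\K)$, $\nu\in\fn_\Phi(\K)$ and $\iota\in\iw_p^+$. Then $[\gamma,\nu]=\chi-[\gamma,\iota]\in\iw_p$. Hence $\nu+\iota\in\Tc_p$ and $\chi=[\gamma,\nu+\iota]$. Finally, $\chi'$ is orthogonal to both $\xi$ and $\nu+\iota$.
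\end{proof}

\section{Fixed points of components}

\subsection{Attracting sets of fixed points}
Let $z$ be a rational point of the apartment. Grade $\fg[t,t^{-1}]$ by giving $e_a$ degree $a(z)$ and $t^k\ft$ degree $k$. We write $\fg_{z,r}$, $\fg_{z,\leq r}$ and $\fg_{z,<r}$ for the sums of the graded pieces in the indicated degrees. The \emph{leading term} of an element is its component of highest degree.

Let $\mathbf P_z=G_z\ltimes\mathbf U_z\subset G(\C[t,t^{-1}])$ be the opposite parahoric subgroup with Lie algebra $\fg_{z,0}\oplus\fg_{z,<0}$. We use the standard properties of the Birkhoff decomposition \cite[Chapters VI, VII]{Ku}. The $\mathbf P_z$-orbits in $\Fl$ are locally closed, the orbit maps have local sections, and a finite-dimensional subvariety meets finitely many orbits. The cocharacter of $\widetilde T$ defined by $z$ contracts each orbit onto a $G_z$-orbit, which is a copy of the flag variety $\mathcal B_z$ of $G_z$. We call this retraction $\rho$. Its fibers are the $\mathbf U_z$-orbits.

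For an irreducible closed $\widetilde T$-stable subvariety $Y$, let $S_z(Y)$ be the orbit that meets $Y$ in a dense open set. If $z$ lies in the alcove $y$, this orbit contains a single fixed point $\pi_Y(y)$, and the contraction shows that $\pi_Y(y)\in Y$. The orbit of $y$ itself is open. So, as in \cite[Lemma 3.1]{BA}, we have $y\in Y$ if and only if $\pi_Y(y)=y$.

Put
$$\fu_z(p)=\iw_p\cap\fg_{z,<0}.$$
If $p=hx$ with $h\in\mathbf P_z$ and $x\in W$, this space has the basis
\begin{equation}\label{basis}
\Ad(h)e_a,\qquad a(x)>0>a(z).
\end{equation}
It is the conormal space to the $\mathbf P_z$-orbit of $p$. Hence for $p\in C_\Phi(x_\Phi)\cap S_z(Y_w)$ we have $\fu_z(p)\subset\Nc_p$, and by \eqref{cartan} its elements have zero $\ft$-component.

\begin{lem}\label{criterion}
Suppose that some $p\in Y_w$ satisfies $p\in S_z(Y_w)$ and $\fu_z(p)\subset t\fg(\Oc)$ for all $z$. Then $Y_w^T=\{y\leq w_0w\}$.
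\end{lem}

\begin{proof}
Put $Y=Y_w$ and $X=\overline{G(\Oc)w}$. Then $Y\subset X$ and $X^T=\{y\leq w_0w\}$. Set $v_Y(y)=\pi_Y(y)^{-1}y$, and define $v_X$ in the same way. It suffices to show that $v_Y(y)\leq v_X(y)$ for all $y$.

Take $z\in y$ and $x=\pi_Y(y)$ in \eqref{basis}, and pass to leading terms. We find that an affine root which is positive on $\pi_Y(y)$ and negative on $y$ has $e_a\in t\fg(\Oc)$, so it is positive on $A_0$. This means that
\begin{equation}\label{length}
\ell(y)=\ell(\pi_Y(y))+\ell(v_Y(y))\qquad\text{for all }y.
\end{equation}

Let $\sigma$ be a simple reflection with $y\sigma<y$. For $z$ in the interior of the common wall of $y$ and $y\sigma$, both $\pi_Y(y)$ and $\pi_Y(y\sigma)$ lie in $S_z(Y)$. They are therefore equal or exchanged by $y\sigma y^{-1}$. So $v_Y(y\sigma)\in\{v_Y(y),v_Y(y)\sigma\}$, and the same holds for $X$. Formula \eqref{length} for $y\sigma$ shows that $v_Y(y\sigma)$ is the shorter of the two candidates, since otherwise $\ell(y)<\ell(y\sigma)$. The map $v\mapsto\min(v,v\sigma)$ preserves the Bruhat order. Hence
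$$v_Y(y)\leq v_X(y)\quad\Longrightarrow\quad v_Y(y\sigma)\leq v_X(y\sigma).$$

Now let $y$ be arbitrary, and let $\Phi$ be the set of roots negative on $y$. Let $y'$ be the translate of $y$ by a vector of the coroot lattice far inside the same Weyl chamber. Then $y$ lies on a minimal gallery from $A_0$ to $y'$, so it is enough to treat $y'$. The set $N_\Phi(\Oc)x_\Phi$ is swept out from $x_\Phi$ by finitely many affine root subgroups, and their roots are negative on $y'$. This set is open in $X$ and meets $Y$. Thus $\pi_X(y')=\pi_Y(y')=x_\Phi$, and $v_Y(y')=v_X(y')$.
\end{proof}

\subsection{Fixed points of components in all types}

\begin{thm}\label{main}
Let $\gamma=t^ds$ with $s\in\ft$ regular. Then
$$Y_w^T=\{y\leq w_0w\}\qquad\text{for all }w\in F_d$$
in each of the following cases.
\begin{enumerate}
\item $d\geq2$, with $G$ and $s$ arbitrary.
\item $d=1$, $G$ is of type $A_n$, $B_n$, $C_n$, $D_n$ or $G_2$, and $s$ is arbitrary.
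\item $d=1$, $G$ is arbitrary, and $s$ lies in a certain dense Zariski open subset of $\ft$. This subset contains every $s$ for which the $\alpha_i(s)$ are algebraically independent over $\Q$.
\end{enumerate}
\end{thm}

\begin{proof}
The computations are in Appendix B, and here we assemble them. The condition $y\in Y_w$ says that $C_\Phi(x_\Phi)$ meets a fixed open subset of $\Fl$, so it is open in $s$. There are finitely many pairs $(w,y)$ to consider. In case (3) we may therefore assume that the $\alpha_i(s)$ are algebraically independent. By induction we may also assume the theorem for groups of smaller dimension.

Choose a very general $p\in Y_w$, that is, a point outside a suitable countable union of proper closed subsets. In particular $p$ lies in all the sets $C_\Phi(x_\Phi)$ and $S_z(Y_w)$. In case (1), Proposition \ref{deep} shows that each $\fu_z(p)$ is contained in some $\fn_\Phi(\K)$. By \eqref{integral} it is then contained in $t\fg(\Oc)$. In cases (2) and (3) this inclusion is Proposition \ref{shallow}. Lemma \ref{criterion} completes the proof.
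\end{proof}

\begin{rmk}
The hypothesis on $s$ in (3) is used only in \S\ref{special}.
\end{rmk}

\appendix
\section{Combinatorial lemmas}

Recall that if $\alpha\neq\pm\beta$ are roots and $\alpha$ is not longer than $\beta$, then $|\alpha(\beta^\vee)|\leq1$. In the first two lemmas $s$ is any regular element and $Q$ denotes a polynomial function on $\ft^*$.

\begin{lem}\label{cubic}
Let $c:R\to\C$ satisfy $c_{-\alpha}=c_\alpha$. If $\sum_\alpha Q(\alpha)c_\alpha/\alpha(s)=0$ whenever $\deg Q\leq3$, then $c=0$.
\end{lem}

\begin{proof}
Otherwise choose a longest $\beta$ with $c_\beta\neq0$. Put $x(\alpha)=\alpha(\beta^\vee)$ and $Q=x^3-x$. The sum is then $12c_\beta/\beta(s)\neq0$.
\end{proof}

\begin{lem}\label{quadratic}
Let $\mu\in R$ and write $\alpha'=\mu-\alpha$. Let $c$ be a function on $\{\alpha\in R\mid\alpha'\in R\}$ with $c_{\alpha'}=-c_\alpha$. If $\sum_\alpha Q(\alpha)c_\alpha/\alpha(s)=0$ whenever $\deg Q\leq2$, then $c=0$.
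\end{lem}

\begin{proof}
Let $E$ be the support of $c$, and put $E_1=\{\alpha\in E\mid\alpha(s)\neq\alpha'(s)\}$. If $Q$ is invariant under $\alpha\mapsto\alpha'$, the hypothesis becomes
$$\sum_{\{\alpha,\alpha'\}\subset E_1}Q(\alpha)\,c_\alpha\Big(\frac1{\alpha(s)}-\frac1{\alpha'(s)}\Big)=0.$$
Suppose that $E_1\neq\emptyset$. Choose a longest $\beta\in E_1$ and put $x(\alpha)=\alpha(\beta^\vee)$. Then $k=x(\mu)=2+x(\beta')$ is $1$, $2$ or $3$. Any other pair in $E_1$ has $x(\alpha),x(\alpha')\leq1$ and $x(\alpha)+x(\alpha')=k$. In particular there is no other pair if $k=3$. Take $Q=x(x-1)$, $(x-1)^2$ or $1$ for $k=1$, $2$ or $3$ respectively. This $Q$ is invariant, is nonzero at $\beta$ and vanishes on the other pairs. This is a contradiction.

So $\alpha(s)=\mu(s)/2$ for all $\alpha\in E$. Suppose that $E\neq\emptyset$, choose a longest $\beta\in E$, and define $x$ as before. Since $x(\mu)\geq1$, any other pair in $E$ contains a root $\alpha$ with $x(\alpha)=1$. Then $\alpha-\beta$ is a root vanishing on $s$, which is impossible. Hence $E=\{\beta,\beta'\}$, and $Q=x$ gives $c_\beta=0$, a contradiction.
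\end{proof}

For the last lemma, let $\fg'$ be a simple Lie algebra with an inner $\Z/m$-grading of order $m\geq2$ such that $\fg'_0$ is semisimple. Put $V=\fg'_1$. By Kac's classification \cite[\S8.6]{Kac}, such gradings correspond to the nodes with label $m$ in the extended Dynkin diagram of $\fg'$. The other nodes are the simple roots of $\fg'_0$. The module $V$ is irreducible, and the chosen node is its lowest weight. Up to diagram automorphisms of the factors of $\fg'_0$, the possibilities are as follows. Boldface numbers denote modules of that dimension.
\begin{enumerate}
\item[(a)] $\fg'$ is the orthogonal or symplectic Lie algebra of an orthogonal direct sum $U_1\oplus U_2$. Here $m=2$ and $V=U_1\otimes U_2$.
\item[(b)] $\fg'$ has type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, and $V$ is respectively the following tensor product of standard modules of special linear algebras:
$$\C^3,\quad\C^4\otimes\C^2,\quad\C^3\otimes\C^3\otimes\C^3,\quad\C^4\otimes\C^4\otimes\C^2,\quad\C^6\otimes\C^3\otimes\C^2.$$
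\item[(c)] $\fg'$ has type $G_2$, $m=2$ and $V=S^3\C^2\otimes\C^2$.
\item[(d)] The grading is in the following table.
\end{enumerate}
$$\begin{array}{cccc|cccc}
\fg'&m&\fg'_0&V&\fg'&m&\fg'_0&V\\\hline
F_4&2&B_4&\mathbf{16}&F_4&3&A_2A_2&S^2\C^3\otimes\C^3\\
F_4&2&C_3A_1&\mathbf{14}\otimes\C^2&E_7&3&A_5A_2&\Lambda^2\C^6\otimes\C^3\\
E_6&2&A_5A_1&\Lambda^3\C^6\otimes\C^2&E_8&3&A_8&\Lambda^3\C^9\\
E_7&2&A_7&\Lambda^4\C^8&E_8&3&E_6A_2&\mathbf{27}\otimes\C^3\\
E_7&2&D_6A_1&\mathbf{32}\otimes\C^2&E_8&4&A_7A_1&\Lambda^2\C^8\otimes\C^2\\
E_8&2&D_8&\mathbf{128}&E_8&4&D_5A_3&\mathbf{16}\otimes\C^4\\
E_8&2&E_7A_1&\mathbf{56}\otimes\C^2&E_8&5&A_4A_4&\Lambda^2\C^5\otimes\C^5
\end{array}$$

Call a vector \emph{semistable} if $0$ lies in the convex hull of its support. Fix any positive system for $\fg'_0$. Call a set of weights \emph{raising stable} if with $\mu$ it contains $s_\alpha\mu$ for every positive root $\alpha$ of $\fg'_0$ such that $\mu(\alpha^\vee)<0$.

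\begin{lem}\label{cycle}
In case (d), let $\psi\in V$ be semistable and conjugate to a root vector under the group of $\fg'_0$. Let $\Omega$ be a raising stable set of weights of $V$ containing the vertices of the convex hull of the support of $\psi$. Then $\Omega$ contains $m$ roots that form the extended Dynkin diagram $\Delta$ of a subsystem $A_{m-1}$. If $\fg'_0$ has a factor $E_6$ or $E_7$, we can arrange that the span of $\Delta$ meets the span of the roots of that factor in $0$.
\end{lem}

\begin{proof}
Suppose first that $V$ is minuscule. This covers all but two entries. The line of $\psi$ lies in a Schubert cell of the closed orbit in $\mathbb P(V)$, so the support of $\psi$ has a smallest element $\beta_0$. This is a vertex, so $\beta_0\in\Omega$. By semistability, the coordinates of $\beta_0$ in the simple roots of $\fg'_0$ are $\leq0$.

Every weight $\mu\geq\beta_0$ lies in $\Omega$. Indeed, if $\mu\neq\beta_0$ then $(\beta_0,\mu-\beta_0)<0$, so some simple root $\alpha$ occurring in $\mu-\beta_0$ has $\beta_0(\alpha^\vee)=-1$. We replace $\beta_0$ by $\beta_0+\alpha$ and use induction. In particular $\Omega$ contains $-\beta_0$ if $m=2$, and we take $\Delta=\{\pm\beta_0\}$.

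For $m\geq3$ we note that $\Omega$ contains every weight whose coordinates are all $>-1$. In each tensor factor we choose $m$ such weights with sum zero, indexed by $j\in\Z/m$.
\begin{itemize}
\item In $\Lambda^k\C^{kl}$ with $l\mid m$, take the subsets $\{i\mid i\equiv j\bmod l\}$. This includes the standard modules.
\item In $\mathbf{27}$, use the summand $\C^3\otimes\C^3$ for the standard Levi $A_2A_2$. In $\mathbf{16}$, use the summand $\C^2\otimes\C^4$ for the standard Levi $A_1D_3$. The weights of these summands lie in the span of the roots of the Levi, so the previous choice applies.
\item In $\Lambda^2\C^5$, take the subsets $\{j,j+3\}$ modulo $5$. None of them is $\{4,5\}$, which is the only weight with a coordinate $\leq-1$.
\end{itemize}
Adding over the factors gives $m$ roots in $\Omega$ with sum zero. For $m=3$ they form the required diagram. For $m=4$ no two are opposite, so each has Cartan integers $-1,-1,0$ with the other three, and they form a square. For $m=5$ the Cartan integer of two of them is $\sharp(I\cap J)-1$, where $I$ and $J$ are the two subsets, so they form a pentagon. In the cases $E_7A_1$ and $E_6A_2$, the span of $\Delta$ projects isomorphically onto the span of the roots of the type A factor. This gives the last assertion.

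Next let $V=S^2\C^3\otimes\C^3$, and let $\epsilon_j$ and $\epsilon'_j$ be the weights of the two copies of $\C^3$. Then $\psi=xy\otimes u$ for vectors $x,y,u$, so the support again has a smallest element $\beta_0$, with coordinates $\leq0$. Thus $\beta_0$ is $2\epsilon_3+\epsilon'_3$ or $-\epsilon_1+\epsilon'_3$. Both are antidominant, so $\Omega$ contains the whole Weyl orbit of $\beta_0$. We take $\Delta=\{2\epsilon_j+\epsilon'_j\}$ or $\Delta=\{-\epsilon_j+\epsilon'_j\}$.

Finally let $V=\mathbf{14}\otimes\C^2$. The weights of $\mathbf{14}$ are $\pm\epsilon_i$ and $(\pm1,\pm1,\pm1)$. Let $\Omega'$ consist of those whose sums with both weights of $\C^2$ lie in $\Omega$. It is raising stable. Since $\psi$ is a semistable pure tensor, $0$ lies in the convex hull of $\Omega'$. It suffices to find two opposite weights in $\Omega'$. If there are none, then $\Omega'$ omits $-\epsilon_i$, $(-1,-1,\pm1)$ and $(-1,1,-1)$, as these can be raised to their negatives. It also omits one of $\pm(1,-1,-1)$. Then $\Omega'$ is positive on $(1,1,1)$ or on $(3,1,1)$, a contradiction.
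\end{proof}

\section{Conormal vectors and closures}

Throughout, $Y=Y_w$. For a rational point $z$ we write $Y_z$ for the intersection of $S_z(Y)$ with all the cells $C_\Phi(x_\Phi)$. It is a smooth dense open subset of $Y$.

\subsection{A bilinear identity}
Fix $z$ and a number $D>0$. By \eqref{basis}, the spaces $\iw_p\cap\fg_{z,\leq-D}$ form a vector bundle $\mathcal U$ over $Y_z$. Its total space is irreducible. Let $\Psi\subset R$ be the support of a general element $\psi$ of $\mathcal U$. For $\beta\in\Psi$, let $n_\beta$ be the degree in $t$ of the Laurent polynomial $\psi_\beta$, again for general $\psi$. Then
\begin{equation}\label{degree}
n_\beta+\beta(z)\leq-D.
\end{equation}
We write $[f]_k$ for the coefficient of $t^k$ in $f$.

\begin{lem}\label{bilinear}
Let $p\in Y_z$ and $\psi\in\mathcal U_p$. Let $\chi\in\Nc_p$ be a Laurent polynomial with $\chi_\ft=0$, and let $M\geq0$ be an integer such that $n_\beta+\deg\chi_{-\beta}\leq-M$ for all $\beta\in\Psi$. Then
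$$\sum_{\beta\in\Psi}\frac{Q(\beta)}{\beta(s)}\,\big[(\psi_\beta,\chi_{-\beta})\big]_{-M}=0\qquad\text{whenever }\deg Q\leq M+d.$$
\end{lem}

\begin{proof}
Extend $\psi$ to a local section $\psi(q)$ of $\mathcal U$, and let $\xi\in\ft$. Since $T(\Oc)$ preserves $Y$, for small $c$ we have
$$\Ad(e^{ct\xi})\,\psi(e^{-ct\xi}p)\in\Nc_p.$$
Let $\psi^{(j)}$ be the $j$th derivative of this expression at $c=0$. It lies in $\Nc_p$ and has zero $\ft$-component. All derivatives of $\psi(q)$ are supported on $\Psi$, and their $\beta$-components have degree at most $n_\beta$. So $\psi^{(j)}$ is supported on $\Psi$, and
$$\psi^{(j)}_\beta=\beta(\xi)^jt^j\psi_\beta+(\text{terms of degree}<n_\beta+j).$$
For $j\leq M+d$ the element $t^{M+d-j}\psi^{(j)}$ also lies in $\Nc_p$. Lemma \ref{isotropy} gives $\langle\ad_\gamma^{-1}t^{M+d-j}\psi^{(j)},\chi\rangle=0$. By the degree bounds, this is the stated identity for $Q(\beta)=\beta(\xi)^j$. These powers span the polynomials of degree at most $M+d$.
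\end{proof}

\begin{prop}\label{deep}
If $d\geq2$ or $D\geq1$, then $\Psi$ is contained in a positive system $\Phi$. Hence $\iw_p\cap\fg_{z,\leq-D}\subset\fn_\Phi(\K)$ for all $p\in Y_z$.
\end{prop}

\begin{proof}
A closed set of roots that is disjoint from its negative lies in a positive system \cite[VI, \S1.7, Proposition 22]{Bou}. We check these two properties, using a general element $(p,\psi)$ of $\mathcal U$.

Suppose that $\Psi\cap-\Psi\neq\emptyset$, and let $-M$ be the largest value of $n_\beta+n_{-\beta}$ on this set. By \eqref{degree} we have $M\geq2D$, so $M+d\geq3$. The numbers $c_\beta=[(\psi_\beta,\psi_{-\beta})]_{-M}$ are not all zero. Lemma \ref{bilinear} with $\chi=\psi$ now contradicts Lemma \ref{cubic}.

Suppose next that a root $\mu\notin\Psi$ is a sum of two elements of $\Psi$. Put $M=0$ if $d\geq2$ and $M=1$ if $d=1$. Then $M\leq D$ and $M+d\geq2$. Put $x=t^ke_{-\mu}$, where $k$ is defined by
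$$k+\max\{n_\beta+n_{\mu-\beta}\mid\beta,\ \mu-\beta\in\Psi\}=-M.$$
Every $\kappa\in\Tc_p\cap\fg_{z,\leq0}$ is tangent to a curve $h(c)$ in $\mathbf P_z$ with $h(0)=1$ and $h(c)p\in Y_z$. The elements $\Ad(h(c))\psi$ lie in $\mathcal U$, so their $\mu$-components vanish. Hence $[\kappa,\psi]_\mu=0$, and so $\langle[x,\psi],\kappa\rangle=0$. Since $(\Tc_p\cap\fg_{z,\leq0})^\perp=\Nc_p+\fg_{z,<0}$, there is an element
$$\chi=[x,\psi]+\chi'\in\Nc_p\qquad\text{with }\chi'\in\fg_{z,<0}.$$
We have $[x,\psi]_\ft=0$ because $\psi_\mu=0$. So $\chi_\ft\in t^{-1}\ft[t^{-1}]$, and \eqref{cartan} gives $\chi_\ft=0$.

By \eqref{degree}, $n_\beta+\deg\chi'_{-\beta}<-D\leq-M$ for $\beta\in\Psi$. Thus Lemma \ref{bilinear} applies to $\chi$, and $\chi'$ contributes nothing to it. The coefficients that occur are
$$c_\beta=\big[(\psi_\beta,[x,\psi_{\mu-\beta}])\big]_{-M}.$$
They satisfy $c_{\mu-\beta}=-c_\beta$, and by the choice of $k$ they are not all zero. This contradicts Lemma \ref{quadratic}.
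\end{proof}

For small $D$ we have $\fg_{z,\leq-D}=\fg_{z,<0}$, so this settles the case $d\geq2$.

\subsection{Isospectral subspaces}
From now on $d=1$. Setting $t=1$ identifies each $\fg_{z,r}$ with a subspace of $\fg$. It identifies $G_z$ with the connected reductive subgroup of $G$ that contains $T$ and has roots $R_z=\{\alpha\mid\alpha(z)\in\Z\}$. Call $A\in\fg$ \emph{isospectral} if $s+\C A\subset\Ad(G)s$.

An isospectral element is nilpotent, as one sees from the top coefficients of the invariant polynomials on the line $s+\C A$. If it lies in the Lie algebra of a connected reductive subgroup $H\supset T$, then $s+\C A\subset\Ad(H)s$. This is because $\Ad(G)s$ meets $\operatorname{Lie}H$ in finitely many closed $H$-orbits.

Let $Z\subset\mathcal B_z$ be the closure of $\rho(Y_z)$. It is irreducible and $T$-stable. We identify $T_b^*\mathcal B_z$ with the nilradical of the Borel subalgebra $b$.

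\begin{lem}\label{isospectral}
For $b\in Z$ and $r<0$, every element of $\iw_b\cap\fg_{z,r}$ is isospectral. So is every vector conormal to $Z$ at a smooth point.
\end{lem}

\begin{proof}
Both conditions are closed, so it is enough to treat general $b$. Choose a dense open $Y^\circ\subset Y_z$ which $\rho$ maps smoothly to the smooth locus of $Z$. For $q\in Y^\circ$, let $\fa_q$ consist of those $\chi\in\iw_q^+\cap\fg_{z,\leq0}$ whose degree zero part is conormal to $Z$ at $\rho(q)$. Since $\Tc_q\subset\iw_q+\fg_{z,\leq0}$, we have $\fa_q\subset\Nc_q$. By \eqref{cartan}, elements of $\fa_q$ have zero $\ft$-component. By Lemma \ref{isotropy}, each of them is $[\gamma,\eta]$ with $\eta\in\Tc_q$. Subtracting an element of $\ft(\Oc)$ from $\eta$, we obtain
\begin{equation}\label{flow}
\fa_q\subset[\gamma,\Tc_q\cap\fg_{z,<0}].
\end{equation}

Fix $q\in Y^\circ$. Let $\Gamma$ be the connected component through $1$ of $\{k\in\mathbf U_z\mid kq\in Y^\circ\}$. It is smooth and finite-dimensional, and its tangent space at $k$ is the right translate of $\Tc_{kq}\cap\fg_{z,<0}$. Consider the map $k\mapsto\Ad(k)^{-1}\gamma$ on $\Gamma$. By \eqref{flow}, the image of its differential at $k$ contains $\Ad(k)^{-1}\fa_{kq}$. This space equals $\fa_q$, because $\mathbf U_z$ changes neither $\rho(q)$ nor the degree zero part of an element of $\fg_{z,\leq0}$.

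So the constant vector fields given by $\fa_q$ are tangent to the closure of the image of $\Gamma$. This closure therefore contains $\gamma+\fa_q$. Hence $f(\gamma+c\chi)=f(\gamma)$ for all $\chi\in\fa_q$, all $c\in\C$ and all homogeneous $f\in\C[\fg]^G$. In the coefficient of each power of $c$, take the term of highest possible degree in $t$. This shows that the same equality holds with $\chi$ replaced by its leading term, which is therefore isospectral. For $b=\rho(q)$, the leading terms of elements of $\fa_q$ include all the vectors in the statement.
\end{proof}

\subsection{Reduction to a root vector}

\begin{prop}\label{shallow}
Let $d=1$. If $G$ has type $E$ or $F_4$, assume that the $\alpha_i(s)$ are algebraically independent over $\Q$ and that Theorem \ref{main} holds for groups of smaller dimension. Then a very general $p\in Y$ satisfies $\fu_z(p)\subset t\fg(\Oc)$ for all $z$.
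\end{prop}

The proof takes the rest of the paper. Let $p$ lie in all the sets $Y_z$. Call $\chi$ \emph{bad} if it lies in some $\fu_z(p)$ but not in $t\fg(\Oc)$, and suppose that bad elements exist. For a bad $\chi$, put
$$D(\chi)=\sup\{r\mid\chi\in\fg_{z,\leq-r}\text{ for some }z\}.$$
By \eqref{integral}, the support of $\chi$ is not contained in an open half-space. So $D(\chi)$ is the value of a bounded linear program with integer constants. It is attained at a rational point, and its denominator is bounded in terms of $R$. Proposition \ref{deep} and \eqref{integral} give $0<D(\chi)<1$. Let $D$ be the largest value of $D(\chi)$, and choose $z$ such that $\iw_p\cap\fg_{z,\leq-D}$ contains a bad element.

One of the basis vectors $\Ad(h)e_a$ of this space is bad, and $a(z)=-D$ by maximality. Let $\psi\in\fg$ be its leading term. Then $\psi$ is semistable, since otherwise a small change of $z$ would increase $D$. Also $\psi$ is $G_z$-conjugate to $e_\beta$, where $a=\beta+k\delta$. For $b\in\mathcal B_z$ put
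$$\fv_b=\iw_b\cap\fg_{z,-D}\subset\fg.$$
These spaces form a $G_z$-equivariant vector bundle, and $\psi\in\fv_{\rho(p)}$. By Lemma \ref{isospectral}, $\fv_b$ consists of isospectral elements for $b\in Z$.

The support of $\psi$ lies in $\beta+\Z R_z$, so semistability gives $\beta\in\Q R_z$. Let $m$ be the order of $\beta$ modulo $\Z R_z$. We have $m\geq2$ because $\beta(z)\notin\Z$. Let $\fg'$ be the simple subalgebra whose roots form the irreducible component of $R\cap(\Z R_z+\Z\beta)$ containing $\beta$. Grade it by $\Z/m$, with $R_z$ in degree $0$ and $\beta$ in degree $1$. Then $\fg'_0$ is semisimple and $\psi\in V=\fg'_1$. So we are in one of the cases (a)--(d) of Appendix A, and $\psi$ is a pure tensor. Case (d) occurs only if $G$ has type $E$ or $F_4$. We derive a contradiction in each case.

\subsection{Determinants and cyclic elements}
Here $s$ is any regular element.

\smallskip
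\emph{Case (a).} Write $\psi=u\otimes v$. Let $s'$ be the projection of $s$ to $\fg'$, acting on $U_1\oplus U_2$, and put $J=(\lambda-s')^{-1}$. The operator $\psi$ sends $x$ to $(u,x)v\pm(v,x)u$, and $J$ preserves $U_1$ and $U_2$. Hence
$$\det(\lambda-s'-c\psi)=\det(\lambda-s')\big(1\pm c^2(u,Ju)(v,Jv)\big).$$
As $\psi$ is isospectral, one of the two factors, say $(u,Ju)$, vanishes for all $\lambda$. Let $\pm s_i$ be the paired eigenvalues of $s'$ on $U_1$, and $u_{\pm i}$ the corresponding coordinates of $u$. Up to nonzero constants, the terms of $(u,Ju)$ are $u_iu_{-i}\lambda/(\lambda^2-s_i^2)$ in the orthogonal case and $u_iu_{-i}s_i/(\lambda^2-s_i^2)$ in the symplectic case. There is a further term $u_0^2/\lambda$ if $\dim U_1$ is odd. By regularity the $s_i^2$ are distinct, and they are nonzero in types $B$ and $C$. So $u_iu_{-i}=0$ for all $i$, and $u_0=0$. Some cocharacter is then positive on the support of $u$ and trivial on $U_2$. This contradicts semistability.

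\smallskip
\emph{Case (b).} All coordinates of a semistable pure tensor are nonzero. So $\Ad(T)\C\psi$ is dense in the cone of pure tensors, which therefore consists of isospectral elements. Let $N_0$ be a maximal unipotent subgroup of the group of $\fg'_0$, normalized by $T$, and let $e\in V$ be a lowest weight vector. Then $\Ad(n)e$ is isospectral for all $n\in N_0$. Since $\Ad(N_0)s=s+\fn_0$, every element of $\fn_0+\C e$ is isospectral, and hence nilpotent. But this space contains the sum of the root vectors of all nodes of the extended Dynkin diagram of $\fg'$. By Kostant \cite[\S6]{Ko} that sum is regular semisimple in $\fg'$, a contradiction.

\smallskip
\emph{Case (c).} Write $\psi=\psi'\otimes u$. Both coordinates of $u$ are nonzero. Let $B_1$ be the Borel subgroup of the first $SL_2$ determined by $\rho(p)$, and let $\C x\subset\C^2$ be the line that it fixes. Let $L\subset S^3\C^2$ be the $B_1$-module generated by $\psi'$. Then $L\otimes u\subset\fv_{\rho(p)}$ consists of isospectral elements, and it contains $x^3\otimes u$. If both coordinates of $x$ are nonzero, the argument of case (b) applies to the cone of tensors of this form.

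Otherwise $L$ is $T$-stable. As $\psi'$ is semistable, $L$ contains the weights $1$ and $-1$. So there is an isospectral element $A$ with support $\{\pm\beta_1,\pm\beta_2\}$, where $\beta_1$ and $\beta_2$ are linearly independent. Over $\C[[c]]$, the element $s+cA$ is conjugate to an element
$$s+c^2\sum_{i=1,2}\frac{[A_{\beta_i},A_{-\beta_i}]}{\beta_i(s)}+O(c^3)$$
of $\ft[[c]]$. The coefficient of $c^2$ is nonzero, a contradiction.

\subsection{Specializing the semisimple element}\label{special}
It remains to treat case (d). We first show that $Z$ comes from a component of an affine Springer fiber for $G_z$. This will allow us to move $s$ to an element that is regular for $G_z$ but not for $G$.

Let $\Fl'$ be the product of the affine flag varieties of the simple factors of $G_z$. It contains $\mathcal B_z$ as the closed $G_z(\Oc)$-orbit. Let $K$ be the kernel of the evaluation $G_z(\C[t^{-1}])\to G_z$ at $t^{-1}=0$. Then $U=K\cdot\mathcal B_z\cong K\times\mathcal B_z$ is open in $\Fl'$. The projection $\rho':U\to\mathcal B_z$ is the limit under loop rotation. Consider the map
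$$\varphi(gb)=\big(b,\ \Ad(g)^{-1}(ts)-ts\big),\qquad g\in K,\quad gb\in\Fl'_{ts}\cap U.$$

Let $A$ be conormal to $Z$ at a smooth point $b$. By Lemma \ref{isospectral}, the line $s+cA$ lies in $\Ad(G_z)s$. Since $T$-torsors on the affine line are trivial, $s+cA=\Ad(g(c))^{-1}s$ for some $g\in G_z(\C[c])$ with $g(0)=1$. Then $g(t^{-1})b\in\Fl'_{ts}$, and $\varphi$ sends it to $(b,A)$. So the image of $\varphi$ contains the conormal bundle of the smooth locus of $Z$.

This conormal bundle is irreducible of dimension $\dim\mathcal B_z$. The same is true of each of the countably many components of $\Fl'_{ts}$. Hence some component $Y'$ has a dense subset that $\varphi$ maps dominantly to the conormal bundle. It follows that
$$Z=\rho'(Y'\cap U)=Y'\cap\mathcal B_z.$$

The component $Y'$ is the closure of one of the cells of Section 2. For any $s'\in\ft$ that is regular for $G_z$, let $Y'(s')$ be the closure of the cell with the same label, and put $Z(s')=Y'(s')\cap\mathcal B_z$. The pairs $(s',q)$, with $q$ in that cell and in $U$, form an irreducible variety defined over $\Q$. The condition that $\C[\fg]^G$ be constant on $s'+\fv_{\rho'(q)}$ is closed and defined over $\Q$. It holds on the whole fiber over $s$, and the coordinates of $s$ are algebraically independent. So it holds everywhere:
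\begin{equation}\label{constant}
\C[\fg]^G\text{ is constant on }s'+\fv_b\quad\text{for all }G_z\text{-regular }s'\text{ and all }b\in Z(s').
\end{equation}

By Proposition \ref{components}, $Y'(s')$ is a translate $t^\lambda Y_{w'}$ of a standard component for $G_z$, with $\lambda$ and $w'$ independent of $s'$. Let $w'_0$ be the longest element of the Weyl group of $G_z$, and put
$$\Sigma=\mathcal B_z\cap t^\lambda\{y\leq w'_0w'\}.$$
Then $Z(s')^T\subset\Sigma$, with equality when the conclusion of Theorem \ref{main} holds for $G_z$ and $s'$. Order $R_z$ by the Weyl chamber that contains the alcove $t^\lambda A_0$. If $b\in\Sigma$ and a positive root $\alpha$ is not a root of $b$, then the hyperplane $\alpha=0$ separates $b$ from $t^\lambda A_0$. Hence $s_\alpha b\in\Sigma$.

Let $\Omega$ be the set of all weights of the spaces $\fv_b\cap V$ for $b\in\Sigma$. It is raising stable. To see this, let $\mu$ be a weight of $\fv_b\cap V$, and let $\alpha>0$ satisfy $\mu(\alpha^\vee)<0$. If $\alpha$ is a root of $b$, then $s_\alpha\mu$ is a weight of $\fv_b\cap V$. Otherwise $s_\alpha b\in\Sigma$, and $s_\alpha\mu$ is a weight of $\fv_{s_\alpha b}\cap V$. The set $\Omega$ also contains every vertex of the convex hull of the support of $\psi$, as one sees by taking limits of $(\rho(p),\C\psi)$ under generic cocharacters of $T$. Lemma \ref{cycle} therefore gives a diagram $\Delta\subset\Omega$.

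Let $s'$ be a general element of $\ft$ on which $\Delta$ vanishes, and let $\mathfrak l$ be its centralizer in $\fg$. The roots of $\mathfrak l$ form a system of rank $m-1\leq4$ containing $A_{m-1}$. As $G$ is not of type $G_2$, this system is $A_{m-1}$. Its roots are sums of between $1$ and $m-1$ elements of $\Delta$. So none of them lies in $R_z$, and those that are weights of $V$ are exactly the elements of $\Delta$. In particular $s'$ is regular for $G_z$.

The conclusion of Theorem \ref{main} holds for $G_z$ and $s'$. For the classical factors of $G_z$ this is part (2). An exceptional factor has type $E_6$ or $E_7$, and it is either orthogonal to $\fg'$ or a factor of $\fg'_0$. In both cases the span of its roots meets the span of $\Delta$ in $0$. So the projection of $s'$ to that factor is general, and part (3) applies by the inductive hypothesis.

Thus the irreducible variety $Z(s')$ contains $\Sigma$. For general $b\in Z(s')$ and general $A\in\fv_b\cap V$, all the components $A_\mu$ with $\mu\in\Delta$ are therefore nonzero. The projection $A_{\mathfrak l}=\sum_{\mu\in\Delta}A_\mu$ is a cyclic matrix in $\mathfrak{sl}_m$, so it is not nilpotent. Over $\C[[c]]$, the element $s'+cA$ is conjugate to an element $s'+cA_{\mathfrak l}+O(c^2)$ of $\mathfrak l[[c]]$. Hence the eigenvalues of $\ad(s'+cA)$ vary with $c$. This contradicts \eqref{constant} and completes the proof of Proposition \ref{shallow}.\qed

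\begin{thebibliography}{99}

\bibitem{BBMY1} R. Bezrukavnikov, P. Boixeda Alvarez, M. McBreen, Z. Yun, \emph{Non-abelian Hodge moduli spaces and homogeneous affine Springer fibers}, arXiv:2209.14810.

\bibitem{BBMY2} R. Bezrukavnikov, P. Boixeda Alvarez, M. McBreen, Z. Yun, \emph{Affine Springer fiber and the small quantum group}, arXiv:2604.11966.

\bibitem{BA} P. Boixeda Alvarez, \emph{Fixed points and components of equivalued affine Springer fibers}, arXiv:1910.04780.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.

\bibitem{GKM} M. Goresky, R. Kottwitz, R. MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory 10 (2006), 130--146.

\bibitem{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{KW} V. Kac, M. Wakimoto, \emph{Exceptional hierarchies of soliton equations}, Proc. Sympos. Pure Math. 49, Part 1 (1989), 191--237.

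\bibitem{KL} D. Kazhdan, G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988), 129--168.

\bibitem{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

\bibitem{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem{LLHLM} D. Le, B. V. Le Hung, B. Levin, S. Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. 231 (2023), 1277--1488.

\bibitem{Lee} H. Lee, \emph{Emerton--Gee stacks, Serre weights, and Breuil--M\'ezard conjectures for $\mathrm{GSp}_4$}, arXiv:2304.13879.

\bibitem{L} G. Lusztig, \emph{Remarks on affine Springer fibres}, Bull. Inst. Math. Acad. Sin. (N.S.) 15 (2020), 1--7.

\end{thebibliography}
\end{document}
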